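# A short proof of the infinitesimal Jacquet–Rallis trace formula for linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Zydor's trace formula for the action of $\mathrm{GL}_n$ on $\mathfrak{gl}_{n+1}$, including the convergence and invariance of its terms. The truncated kernel is an alternating sum over flags. Near infinity the flags cancel in pairs, by one Poisson summation per pair. The integral of the kernel then satisfies $n$ differential equations with constant coefficients in the truncation parameter, and these give its remaining properties. We also recover the expression of the relatively regular semisimple terms by zeta integrals.

## 0. Introduction

### 0.1. Context

Jacquet and Rallis [JR] proposed to attack the Gan–Gross–Prasad conjecture for unitary groups by comparing two relative trace formulas. For general test functions the integrals involved diverge. Zydor [Z] regularized the infinitesimal version on the linear side, and his formula is a main tool in the singular transfer theorem of [CZ]. We reprove the five theorems stated in the introduction of [Z].

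### 0.2. Our results

Let $F$ be a number field with adele ring $\mathbb A$. Let $W=V\oplus D_0$, where $V$ has basis $e_1,\dots,e_n$ with $n\ge1$, and $D_0=Fe_0$. We view $G=\mathrm{GL}(V)$ in $\tilde G=\mathrm{GL}(W)$ and put $[G]=G(F)\backslash G(\mathbb A)$. The *invariants* of
$$X=\begin{pmatrix}B&u\\ v&d\end{pmatrix}\in\tilde{\mathfrak g}=\mathrm{End}(W)$$
are the characteristic polynomial of $B$, the scalar $d$, and the $vB^iu$ for $0\le i<n$. Their values partition $\tilde{\mathfrak g}(F)$ into classes $\mathfrak o\in\mathcal O$.

Fix a Haar measure on $G(\mathbb A)$. Adelic vector spaces carry the measure for which the rational points have covolume $1$. Let $\eta$ be a character of $F^\times\backslash\mathbb A^\times$ trivial on $\mathbb R_{>0}$, and put $\eta_s(x)=\eta(\det x)|\det x|^s$.

For a Bruhat–Schwartz function $f$ on $\tilde{\mathfrak g}(\mathbb A)$, Zydor's kernel is, in Arthur's notation,
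$$k^T_{\mathfrak o}(x)=\sum_{\tilde P}(-1)^{\dim\mathfrak a_{\tilde P}^{\tilde G}}\sum_{\delta\in(\tilde P\cap G)(F)\backslash G(F)}\hat\tau_{\tilde P}(H_{\tilde P}(\delta x)-T_{\tilde P})\sum_{X\in\mathfrak m_{\tilde P}(F)\cap\mathfrak o}\int_{\mathfrak n_{\tilde P}(\mathbb A)}f((\delta x)^{-1}(X+Y)\delta x)\,dY.$$
Here $\tilde P$ runs over the stabilizers of flags made of the spaces $V_i=\langle e_1,\dots,e_i\rangle$ and $V_i\oplus D_0$. We identify $T$ with the vector $(t_1,\dots,t_n)$ of its values on the fundamental weights.

**Theorem 0.1** (cf. §2.2). *For all $T\in\mathbb R^n$ and $\sigma\in\mathbb R$,*
$$\sum_{\mathfrak o}\int_{[G]}|k^T_{\mathfrak o}(x)|\,|\det x|^\sigma dx<\infty.$$

**Theorem 0.2** (cf. §3.2). *For $s\in\mathbb C$, the function $T\mapsto I^T_{\mathfrak o}(s,f)=\int_{[G]}k^T_{\mathfrak o}\,\eta_s$ is an exponential polynomial. If $s\ne\pm1$, its purely polynomial part is a constant $I_{\mathfrak o}(s,f)$.*

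**Theorem 0.3** (cf. §3.3). *Let $s\neq\pm1$, $y\in G(\mathbb A)$ and $f^y(X)=f(yXy^{-1})$. Then $I_{\mathfrak o}(s,f^y)=\eta_s(y)I_{\mathfrak o}(s,f)$. Moreover, $I_{\mathfrak o}(s,\cdot)$ depends on no auxiliary choice other than the Haar measure.*

The main result is the trace formula. Let $\hat f$ be any of the partial Fourier transforms of $f$ defined in Section 4.

**Theorem 0.4** (cf. §4). *For $s\neq\pm1$ we have, with absolutely convergent sums,*
$$\sum_{\mathfrak o}I_{\mathfrak o}(s,f)=\sum_{\mathfrak o}I_{\mathfrak o}(s,\hat f).$$

The fifth result, Theorem 5.2, computes $I_{\mathfrak o}$ when $B$ is regular semisimple. It is not used in the other four.

In [Z], $T$ must be sufficiently positive. An exponential polynomial is determined by its values on an open set, so our $I_{\mathfrak o}$ is the same distribution.

The proof in [Z] follows Arthur [A]. Convergence uses the functions $F^P$ and $\sigma_1^2$, a relative reduction theory from [IY], and an estimate from [C1]. The dependence on $T$ and the invariance use Arthur's functions $\Gamma'$ and a second family of truncated distributions on Levi subgroups. The later treatments known to us, such as [BPCZ], [L] and, for symmetric spaces, [CL], also work in Arthur's formalism. We replace all this by a pairing of flags (Lemma 1.3) and a homogeneity computation (Proposition 3.2).

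Several ingredients have precedents.

- The work closest to Section 2 is [C2], where Harder–Narasimhan filtrations replace Siegel sets but the functions $\sigma_1^2$ remain. Grouping flags by their Harder–Narasimhan refinement is a form of Arthur's grouping by pairs of parabolic subgroups.
- A different combinatorial approach to convergence and polynomiality is given in [AK].
- Invariance in the absence of critical exponents is the principle behind the regularized integrals of [Sa]. Removing unwanted exponents by a differential or Hecke operator is an old device; see [KR].
- The Poisson identity of Section 4 is standard, and Section 5 uses Bernstein's Frobenius descent [B].

## 1. Prolegomena

### 1.1. Flags and degrees

Put $m=n+1$. For $\mu\in\mathbb R$, let $\mathbf e(\mu)$ be the idele equal to $e^{\mu/[F:\mathbb Q]}$ at the infinite places and to $1$ elsewhere. Thus $|\mathbf e(\mu)|=e^\mu$.

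A *flag* $C$ is a chain, possibly empty, of non-zero proper $F$-subspaces of $W$. Let $\mathfrak p_C$ be its stabilizer in $\tilde{\mathfrak g}$, let $\mathfrak n_C$ be the nilpotent radical, and put $N_C=1+\mathfrak n_C$. A flag is *standard* if its members are spanned by initial segments of $e_1,\dots,e_n,e_0$. In that case $\mathfrak m_C$ denotes the block diagonal part of $\mathfrak p_C$.

The basis defines the usual maximal compact subgroup $\tilde K$ of $\tilde G(\mathbb A)$, and $\tilde K$-invariant heights $\|\cdot\|$ on the $\bigwedge^rW(\mathbb A)$. They satisfy $\|\lambda w\|=|\lambda|\,\|w\|$ for every idele $\lambda$. If $U\subset W$ has basis $u_1,\dots,u_r$ and $x\in\tilde G(\mathbb A)$, set
$$d_x(U)=-\log\|x^{-1}(u_1\wedge\dots\wedge u_r)\|-\frac rm\log|\det x|,\qquad h(x)=\sup_U d_x(U).$$
Then $d_x(0)=d_x(W)=0$, so $h(x)\ge0$. We have $d_{\gamma xzk}(\gamma U)=d_x(U)$ for $\gamma$ rational, $z$ central and $k\in\tilde K$. For $y$ in a compact set, $d_{xy}(U)-d_x(U)$ is bounded uniformly in $x$ and $U$. If $p$ stabilizes $U(\mathbb A)$, then
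$$d_{px}(U)=d_x(U)+\log|\det(p|_U)|-\frac rm\log|\det p|.\tag{1.1}$$

### 1.2. Results from reduction theory

Fix $x$. The *steps* of a flag $D$ are the pairs $U\subset U'$ of consecutive members of $D\cup\{0,W\}$. The *slope* of a step is
$$\mu(U,U')=\frac{d_x(U')-d_x(U)}{\dim U'-\dim U}.$$
The step is *semistable* if $\mu(U,U'')\le\mu(U,U')$ whenever $U\subsetneq U''\subset U'$. The *drop* of $D$ at $U\in D$ is the slope of the step ending at $U$ minus that of the step starting at $U$.

We use four classical facts. For the first three, see [G] and, in adelic language, [C2, §2]. The last follows from [Sc] and the Plücker embedding.

- **(R1)** $d_x(U)+d_x(U')\le d_x(U\cap U')+d_x(U+U')$.
- **(R2)** Each flag $C$ lies in a unique flag $D_x(C)$ whose steps are semistable and whose drop is positive at every member outside $C$. This is the Harder–Narasimhan filtration of each step of $C$.
- **(R3)** The elements of $\mathrm{GL}_r(\mathbb A)$ for which $0\subset F^r$ is semistable form a compact set modulo $\mathrm{GL}_r(F)$ and the scalars $\mathbf e(\mu)$.
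- **(R4)** For $t\ge0$, at most $e^{O(1+t)}$ subspaces satisfy $d_1(U)\ge-t$.

**Lemma 1.1.** *Let $D=D_x(C)$ have slopes $\mu_1,\mu_2,\dots$. Then $h(x)\le m\max|\mu_i|$. Moreover, there is $\gamma\in\tilde G(F)$ such that $\gamma D$ is standard and*
$$\gamma x=z\,u\,a\,\omega.$$
*Here $z$ is central, $u\in N_{\gamma C}(\mathbb A)$, $a$ is the scalar $\mathbf e(\mu_i)$ on the $i$-th block of $\gamma D$, and $\omega$ lies in a compact set $\Omega$ independent of $x$ and $C$.*

*Proof.* Let $U_{i-1}\subset U_i$ be the steps of $D$. For any $U$, (R1) and semistability give
$$d_x(U\cap U_i)-d_x(U\cap U_{i-1})\le d_x((U\cap U_i)+U_{i-1})-d_x(U_{i-1})\le\mu_i\dim\frac{U\cap U_i}{U\cap U_{i-1}}.$$
Summing over $i$ proves the first claim.

Now make $D$ standard and take the Iwasawa decomposition of $x$ along it. Apply (R3) to each diagonal block, and use the compactness of $N_D(F)\backslash N_D(\mathbb A)$. This gives $\gamma x=zu_1a\omega_1$, with $u_1\in N_D(\mathbb A)$ and $\omega_1$ in fixed compact sets. Write $u_1=uu'$, where $u\in N_C(\mathbb A)$ and $u'$ is block diagonal for $C$. The slopes decrease within each step of $C$, so $a^{-1}u'a$ stays in a compact set. Take $\omega=a^{-1}u'a\,\omega_1$. ∎

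**Lemma 1.2.** *For fixed $R$, at most $e^{O(1+h(x))}$ subspaces satisfy $d_x(U)\ge-R$. If $x\in G(\mathbb A)$, then $\big|\log|\det x|\big|\le m\,h(x)$.*

*Proof.* Apply Lemma 1.1 with $C=\emptyset$. By concavity, $0\le d_x\le h(x)$ on $D$, so $|\mu_i|\le h(x)$. Hence $d_x(U)=d_1(\gamma U)+O(1+h(x))$, and (R4) applies. The second claim follows from $d_x(V)=-d_x(D_0)=\frac1m\log|\det x|$. ∎

### 1.3. The pairing of flags

A subspace is *graded* if it is stable under $\iota=\mathrm{diag}(1_V,-1)$. Equivalently, it is contained in $V$ or contains $D_0$. Let $\mathcal U$ be the set of non-zero proper graded subspaces. For $x\in G(\mathbb A)$ and $R\ge0$, an *$R$-cut at $x$* is any set $S$ with
$$\{U\in\mathcal U:d_x(U)>R\}\subset S\subset\{U\in\mathcal U:d_x(U)\ge-R\}.$$
It is finite by Lemma 1.2.

**Lemma 1.3.** *Let $S$ be an $R$-cut at $x$, and put $h=h(x)$.*

1. *For each flag $C\subset S$, the slopes of $D_x(C)$ are at most $h+R$ in absolute value.*
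2. *If $h>4mR$, the flags contained in $S$ can be partitioned into pairs $\{C,\,C\sqcup\{L\}\}$ such that $D_x(C)$ contains $L$ and has drop at least $2h/m^3$ at $L$.*

*Proof.* Let $C\subset S$ and $D=D_x(C)$. The element $\iota\in\tilde G(F)\cap\tilde K$ commutes with $x$, so it preserves $d_x$. It fixes $C$, hence fixes $D$ by uniqueness in (R2). Thus $D\subset\mathcal U$.

By concavity on each step of $C$, we have $d_x\ge-R$ on $D$. Let $M\le h$ be the maximum of $d_x$ on $D\cup\{0\}$. All slopes are at most $M+R$ in absolute value, which proves (1).

Suppose $h>4mR$. Lemma 1.1 gives $M\ge h/m-R>3h/(4m)$. Put $\varepsilon=h/m^3$, and let $L$ be the smallest member of $D$ maximizing
$$g(U)=d_x(U)-\varepsilon\,\dim U\,(m-\dim U).$$
The subtracted term is at most $h/(4m)$. So $d_x(L)\ge g(L)>h/(2m)>R$, and $L\in S$.

Since $g(0)=g(W)=0$, the value $g(L)$ is at least the value of $g$ at both neighbours of $L$ in $D\cup\{0,W\}$. Let $r^-<r<r^+$ be the three dimensions. The slope before $L$ is then at least $\varepsilon(m-r-r^-)$, and the slope after $L$ is at most $\varepsilon(m-r-r^+)$. The drop at $L$ is therefore at least $2\varepsilon$.

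This drop is positive, so by (R2), adding $L$ to $C$ or removing it from $C$ does not change $D$. As $L$ depends only on $D$, this operation is an involution without fixed points on the flags contained in $S$. ∎

## 2. The relative trace formula for $\mathfrak{gl}(n+1)/\!/\mathrm{GL}(n)$

### 2.1. The invariants

**Lemma 2.1.** *If $C\subset\mathcal U$ is a flag, the invariants of $X\in\mathfrak p_C$ depend only on $X$ modulo $\mathfrak n_C$.*

*Proof.* The flag $C$ is a coordinate flag for a basis made of $e_0$ and a basis of $V$. Give these vectors integer weights that are constant on each step, strictly decreasing along $C$, and zero on $e_0$. This defines a cocharacter of $G$ which contracts $X$ to its block diagonal part. The invariants are $G$-invariant polynomials. ∎

For a flag $C\subset\mathcal U$ and a finite set $S\subset\mathcal U$, we can therefore define
$$k_{C,\mathfrak o}(x)=\sum_{X\in(\mathfrak p_C(F)\cap\mathfrak o)/\mathfrak n_C(F)}\int_{\mathfrak n_C(\mathbb A)}f(x^{-1}(X+Y)x)\,dY,\qquad k^S_{\mathfrak o}(x)=\sum_{\text{flags }C\subset S}(-1)^{|C|}k_{C,\mathfrak o}(x).$$
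The function $k_{C,\mathfrak o}$ is left $N_C(\mathbb A)$-invariant. Also $k_{\gamma C,\mathfrak o}(\gamma x)=k_{C,\mathfrak o}(x)$ for $\gamma\in G(F)$.

The pairs $(\tilde P,\delta)$ in §0.2 correspond bijectively to the flags $C\subset\mathcal U$: translate the flag of $\tilde P$ by $\delta^{-1}$. By (1.1), the fundamental weights of $\tilde P$ take the values $d_x(U)$, $U\in C$, on $H_{\tilde P}(\delta x)$. Hence
$$k^T_{\mathfrak o}(x)=k^S_{\mathfrak o}(x)\quad\text{with}\quad S=\{U\in\mathcal U:d_x(U)>t_{\dim U}\}.\tag{2.1}$$

### 2.2. Convergence of the modified kernel

**Theorem 2.2.** *Fix $f$, $R\ge0$ and $A>0$. Uniformly over $x\in G(\mathbb A)$ and over all $R$-cuts $S$ at $x$,*
$$\sum_{\mathfrak o}|k^S_{\mathfrak o}(x)|\ll e^{-Ah(x)}.$$

*Proof.* Put $h=h(x)$. By Lemma 1.2, $S$ contains at most $e^{O(1+h)}$ flags. Let $C$ be one of them.

Apply Lemma 1.1 and translate $x$, the flags and the classes by $\gamma$. This is harmless: of the classes we use only that they partition $\tilde{\mathfrak g}(F)$ and satisfy Lemma 2.1 for the flags considered. So $D_x(C)$ is standard and $x=zua\omega$. For $X\in\mathfrak m_C(\mathbb A)$,
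$$\phi(X):=\int_{\mathfrak n_C(\mathbb A)}f(x^{-1}(X+Y)x)\,dY=c(a)\,\phi_\omega(a^{-1}Xa),$$
where $\phi_\omega$ is the same integral with $\omega$ in place of $x$. The Jacobian $c(a)$ is $e^{O(1+h)}$ by Lemma 1.3(1).

As $\omega$ runs over $\Omega$, the functions $\phi_\omega$ and their partial Fourier transforms vanish unless the finite component of the variable lies in a fixed compact set. They also decrease rapidly in the archimedean component, uniformly in $\omega$.

If $h\le4mR$, then $a$ is bounded, hence so is $\sum_{\mathfrak o}|k_{C,\mathfrak o}(x)|$, and we are done.

Otherwise, let $\{C,C'\}$ with $C'=C\sqcup\{L\}$ be a pair from Lemma 1.3. Write
$$\mathfrak m_C=\bar{\mathfrak u}\oplus\mathfrak m_{C'}\oplus\mathfrak u,\qquad\mathfrak n_{C'}=\mathfrak u\oplus\mathfrak n_C,$$
with $\bar{\mathfrak u}$ the block opposite to $\mathfrak u$. Let $\hat\phi$ be the function on $(\mathfrak m_{C'}\oplus\bar{\mathfrak u})(\mathbb A)$ obtained from $\phi$ by Fourier transform along $\mathfrak u$, using the trace pairing.

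By Lemma 2.1 and Poisson summation, the terms of $k_{C,\mathfrak o}(x)$ with zero $\bar{\mathfrak u}$-component add up to
$$\sum_{X\in\mathfrak m_{C'}(F)\cap\mathfrak o}\ \sum_{Y\in\mathfrak u(F)}\phi(X+Y)=\sum_{X\in\mathfrak m_{C'}(F)\cap\mathfrak o}\ \sum_{\bar Y\in\bar{\mathfrak u}(F)}\hat\phi(X+\bar Y).$$
The terms with $\bar Y=0$ add up to $k_{C',\mathfrak o}(x)$. Therefore
$$\sum_{\mathfrak o}|k_{C,\mathfrak o}(x)-k_{C',\mathfrak o}(x)|\le\sum_{Z_{\bar{\mathfrak u}}\ne0}|\phi(Z)|+\sum_{Z_{\bar{\mathfrak u}}\ne0}|\hat\phi(Z)|,\tag{2.2}$$
where $Z$ runs over the rational points of the respective spaces.

Both $\phi(Z)$ and $\hat\phi(Z)$ equal a factor $e^{O(1+h)}$ times the value of $\phi_\omega$ or $\hat\phi_\omega$ at $a^{-1}Za$. Since $a$ is archimedean, only the $Z$ in a fixed lattice contribute.

The slopes decrease within the step of $C$ containing $L$, and they drop by at least $2h/m^3$ at $L$. So $Z\mapsto a^{-1}Za$ dilates each coordinate of $\bar{\mathfrak u}$ by at least $e^{\kappa h}$, where $\kappa=2/(m^3[F:\mathbb Q])$. For a Euclidean norm, the contributing $Z$ thus satisfy
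$$\|a^{-1}Za\|\gg e^{\kappa h}\qquad\text{and}\qquad\|a^{-1}Za\|\ge e^{-O(1+h)}\|Z\|.$$
Fix $p$ larger than the rank of the lattice. Bound $\phi_\omega$ and $\hat\phi_\omega$ by a multiple of $\|\cdot\|^{-N-p}$. Use the first inequality for $N$ factors and the second for the other $p$. Then (2.2) is $\ll_N e^{ch-N\kappa h}$, with $c$ independent of $N$. Sum over the pairs and take $N$ large. ∎

*Proof of Theorem 0.1.* The set in (2.1) is an $R$-cut for $R=\max|t_j|$. For $A$ large, Lemma 1.2 gives
$$e^{-Ah(x)}|\det x|^\sigma\le e^{-|\log|\det x||}.$$
This is integrable on $[G]$, because $G(F)\backslash G(\mathbb A)^1$ has finite volume. ∎

## 3. Qualitative properties

To treat the dependence on $T$ and the equivariance together, let $\mathbf y=(y_1,\dots,y_n)\in G(\mathbb A)^n$ and put
$$S(x)=\{U\in\mathcal U:\ d_{xy_j}(U)>t_j\text{ for }j=\dim U\},\qquad I^{\mathbf y}(T)=\int_{[G]}k^{S(x)}_{\mathfrak o}(x)\,\eta_s(x)\,dx.$$
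For $\mathbf y=(1,\dots,1)$ this is $I^T_{\mathfrak o}(s,f)$.

The set $S(x)$ is an $R$-cut, with $R$ independent of $x$ and locally bounded in $T$. By Theorem 2.2, $I^{\mathbf y}$ is defined, measurable and locally bounded. A sufficiently small increase of the $t_j$ does not change the finite set $S(x)$. So $I^{\mathbf y}$ is continuous from above, by dominated convergence.

### 3.1. Exponential polynomials

Let $w_j=(\min(i,j)-ij/m)_{1\le i\le n}\in\mathbb R^n$. These vectors are the columns of the inverse Cartan matrix of type $A_n$, which is positive definite. Write $\partial_j=\partial/\partial t_j$, write $\partial_{w_j}$ for the derivative along $w_j$, and set
$$Q_j=\big(\partial_{w_j}-j(1+s)\big)\big(\partial_{w_j}-(m-j)(1-s)\big),\qquad Q=Q_1\cdots Q_n.$$
The constant term of $Q$ is $q(s)=(n!)^2(1-s^2)^n$.

**Lemma 3.1.** *Let $I$ be a distribution on $\mathbb R^n$ with $\partial_jQ_jI=0$ for all $j$. Then $I$ is an exponential polynomial and $QI$ is constant. If $s\ne\pm1$, the purely polynomial part of $I$ is the constant $QI/q(s)$.*

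*Proof.* Let $\lambda\in\mathbb C^n$ be a common zero of the symbols of the $\partial_jQ_j$, and let $J=\{j:\lambda_j\ne0\}$. For $j\in J$, the number $\langle\lambda,w_j\rangle$ takes one of two prescribed values. These values determine $\lambda$, since principal submatrices of a positive definite matrix are invertible. So there are finitely many common zeros.

By the Nullstellensatz, the ideal generated by the $\partial_jQ_j$ contains, for each $j$, a non-zero polynomial in $\partial_j$ alone. Solving these ordinary differential equations one variable at a time shows that $I$ is an exponential polynomial.

Every $\partial_j$ kills $QI$, so $QI$ is constant. Since $Q$ preserves each space $e^{\langle\lambda,T\rangle}\mathbb C[T]$, the polynomial part $I_0$ of $I$ satisfies $QI_0=QI$. If $q(s)\neq0$, then $Q$ is injective on polynomials, so $I_0=QI/q(s)$. ∎

### 3.2. The behaviour in $T$

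**Proposition 3.2.** *Let $\mathbf y$ and $\mathbf y'$ agree outside the $j$-th entry. Let $b\in\mathbb R^n$ vanish outside the $j$-th entry. Then $\Delta(T)=I^{\mathbf y}(T)-I^{\mathbf y'}(T+b)$ satisfies $Q_j\Delta=0$ as a distribution.*

*Proof.* The two sets $S$ and $S'$ involved are $R$-cuts for a common $R$, and they differ only in dimension $j$. A flag has at most one member of that dimension. Hence $k^S_{\mathfrak o}-k^{S'}_{\mathfrak o}$ is the sum, over $U\in\mathcal U$ of dimension $j$, of
$$\Phi_U(x,T)=\big(1_S(U)-1_{S'}(U)\big)\sum_{C\ni U,\ C\smallsetminus\{U\}\subset S}(-1)^{|C|}k_{C,\mathfrak o}(x).$$

If $\Phi_U\ne0$, then $|d_x(U)|\le R$. So $S\cup\{U\}$ and $S\smallsetminus\{U\}$ are both $R$-cuts, and $\pm\Phi_U$ is the difference of their kernels. Theorem 2.2 and Lemma 1.2 give $\sum_U|\Phi_U|\ll e^{-Ah(x)}$ for every $A$. We may therefore unfold.

There are two $G(F)$-orbits of such subspaces, represented by $V_j$ and $V_{j-1}\oplus D_0$. Thus $\Delta$ is the sum of the two integrals
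$$\Delta_U(T)=\int_{P(F)\backslash G(\mathbb A)}\Phi_U(x,T)\,\eta_s(x)\,dx,$$
where $P=MN$ is the stabilizer of $U$ in $G$. For $\tau\in\mathbb R$, define a diagonal element $a_\tau$ in the centre of $M(\mathbb A)$ as follows; it fixes the basis vectors not listed.

| $U$ | $a_\tau$ | $\log\lvert\det a_\tau\rvert$ | $\dim N$ |
|---|---|---|---|
| $V_j$ | $\mathbf e(\tau)$ on $e_1,\dots,e_j$ | $j\tau$ | $j(n-j)$ |
| $V_{j-1}\oplus D_0$ | $\mathbf e(-\tau)$ on $e_j,\dots,e_n$ | $-(m-j)\tau$ | $(j-1)(m-j)$ |

Only subspaces $U'$ comparable with $U$ occur in $\Phi_U$. Both $N(\mathbb A)$ and $a_\tau$ stabilize them. By (1.1), left multiplication of $x$ by $N(\mathbb A)$ leaves their degrees unchanged. Left multiplication by $a_\tau$ adds $\tau(w_j)_i$ to the degree of $U'$, where $i=\dim U'$.

For $C\ni U$ we have $N\subset N_C$, so $k_{C,\mathfrak o}$ is left $N(\mathbb A)$-invariant. Moreover, $\mathrm{Ad}(a_\tau)$ is trivial on $\mathfrak p_{\{U\}}/\mathfrak n_{\{U\}}$. It is the scalar $\mathbf e(\tau)$ on $\mathfrak n_{\{U\}}\subset\mathfrak n_C$, a space of dimension $j(m-j)$. It follows that $\Phi_U$ is left $N(\mathbb A)$-invariant and
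$$\Phi_U(a_\tau x,T+\tau w_j)=e^{j(m-j)\tau}\,\Phi_U(x,T).$$

The substitution $x\mapsto a_\tau x$ on $M(F)N(\mathbb A)\backslash G(\mathbb A)$ contributes the Jacobian $e^{-\tau\dim N}$. So
$$\Delta_U(T+\tau w_j)=e^{(j(m-j)-\dim N)\tau}\,|\det a_\tau|^s\,\Delta_U(T).$$
The factor is $e^{j(1+s)\tau}$ in the first case and $e^{(m-j)(1-s)\tau}$ in the second. Each $\Delta_U$ is therefore killed by one of the two factors of $Q_j$. ∎

*Proof of Theorem 0.2.* Taking $\mathbf y'=\mathbf y$ shows that $Q_jI^{\mathbf y}$ is invariant under translation in $t_j$. Thus $\partial_jQ_jI^{\mathbf y}=0$. By Lemma 3.1, $I^{\mathbf y}$ equals an exponential polynomial almost everywhere. By continuity from above, it does so everywhere. The same lemma gives the assertion on the polynomial part. ∎

The proof also gives a formula. Fix $\varphi\in C_c^\infty(\mathbb R^n)$ of integral $1$, and let $Q^t$ be the transpose of $Q$. Then
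$$q(s)\,I_{\mathfrak o}(s,f)=\int_{\mathbb R^n}I^T_{\mathfrak o}(s,f)\,(Q^t\varphi)(T)\,dT.\tag{3.1}$$
With Theorem 2.2, this shows that $(1-s^2)^nI_{\mathfrak o}(s,f)$ extends to an entire function of $s$, and that $\sum_{\mathfrak o}|I_{\mathfrak o}(s,f)|<\infty$.

### 3.3. Equivariance and independence of choices

*Proof of Theorem 0.3.* Take $b=0$ in Proposition 3.2 and change the entries of $\mathbf y$ one at a time. This shows that $QI^{\mathbf y}$ does not depend on $\mathbf y$. So every $I^{\mathbf y}$ has polynomial part $I_{\mathfrak o}(s,f)$.

The substitution $x\mapsto xy$ gives
$$I^T_{\mathfrak o}(s,f^y)=\eta_s(y)\,I^{(y,\dots,y)}(T),$$
and the equivariance follows.

Formula (2.1) involves no Borel or Levi subgroup, except through the coordinates on $T$, which do not affect the constant term. The basis of $V$, and with it $\tilde K$, enters only through the heights. Changing that basis by $y\in G(F)$ replaces $d_x$ by $d_{xy}$, so it leaves the constant term unchanged. ∎

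### 3.4. Regular semisimple orbits

Suppose $X\in\mathfrak o$ has closed orbit and trivial stabilizer. Then $\mathfrak o$ is the $G(F)$-orbit of $X$ [RS, §6]. It meets no $\mathfrak p_C$ with $\emptyset\ne C\subset\mathcal U$, since the contraction in Lemma 2.1 would produce an element of $\mathfrak o$ with non-trivial stabilizer. Hence
$$I_{\mathfrak o}^T(s,f)=I_{\mathfrak o}(s,f)=\int_{G(\mathbb A)}f(x^{-1}Xx)\,\eta_s(x)\,dx.$$
Theorem 0.1, applied to a non-negative Schwartz majorant of $|f|$, gives absolute convergence.

## 4. The infinitesimal trace formula

We have $\tilde{\mathfrak g}=\mathrm{End}(V)\oplus(V\oplus V^*)\oplus\mathrm{End}(D_0)$. Let $\mathfrak t$ be the sum of some of these three summands, and let $\psi$ be a non-trivial character of $F\backslash\mathbb A$. Put
$$\hat f(X)=\int_{\mathfrak t(\mathbb A)}f(X-X_{\mathfrak t}+Y)\,\psi(\mathrm{tr}(X_{\mathfrak t}Y))\,dY.$$
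This transform commutes with conjugation by $G(\mathbb A)$.

*Proof of Theorem 0.4.* Let $C\subset\mathcal U$ be a flag, and choose a basis as in Lemma 2.1. Then $\sum_{\mathfrak o}k_{C,\mathfrak o}(x)$ is obtained from $X\mapsto f(x^{-1}Xx)$ by three operations:

- sum over $F$ the matrix entries in the diagonal blocks;
- integrate over $\mathbb A$ the entries above these blocks;
- set the entries below them equal to $0$.

The space $\mathfrak t$ is spanned by a set of matrix entries stable under transposition, and the trace form pairs each entry with its transpose. The Fourier transform preserves summation over $F$, and it exchanges integration with evaluation at $0$. So $\sum_{\mathfrak o}k_{C,\mathfrak o}(x)$ is the same for $f$ and $\hat f$.

By (2.1) and Theorem 0.1, $\sum_{\mathfrak o}I^T_{\mathfrak o}(s,f)=\sum_{\mathfrak o}I^T_{\mathfrak o}(s,\hat f)$ for every $T$. Now sum (3.1) over $\mathfrak o$. ∎

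## 5. Semisimple orbits

### 5.1. Notation

Let $\mathfrak o$ contain an element whose block $B$ has separable characteristic polynomial. Put $E=F[B]=F_1\times\dots\times F_l$, a product of fields. The centralizer of $B$ in $G$ is the torus $E^\times$. Identify $V$ and $V^*$ with $E$, so that the pairing is $\mathrm{Tr}_{E/F}(uv)$.

Write $X(u,v)$ for the matrix with blocks $B,u,v,d$, where $d$ is the invariant of $\mathfrak o$. The trace form is non-degenerate, so there is $\alpha\in E$ such that $X(u,v)\in\mathfrak o$ exactly when $uv=\alpha$. Let $J_0=\{i:\alpha_i=0\}$.

The orbits of maximal dimension in $\mathfrak o$ are those of the $X(u_\epsilon,v_\epsilon)$, for $\epsilon\in\{\pm1\}^{J_0}$. Here the $i$-th component of $(u_\epsilon,v_\epsilon)$ is $(1,\alpha_i)$ if $i\notin J_0$, is $(1,0)$ if $\epsilon_i=1$, and is $(0,1)$ if $\epsilon_i=-1$. Put
$$\phi_x(u,v)=f(x^{-1}X(u,v)x),\qquad\text{so that}\qquad\phi_{tx}(u,v)=\phi_x(t^{-1}u,tv)\quad(t\in\mathbb A_E^\times).$$

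**Lemma 5.1.** *Every $B'\in\mathrm{End}(V)(\mathbb A)$ with the characteristic polynomial of $B$ equals $x^{-1}Bx$ for some $x\in G(\mathbb A)$. If the finite part of $B'$ stays in a compact set, one can take the finite part of $x$ in a compact set and $x_\infty^{\pm1}$ polynomially bounded in $B'_\infty$.*

*Proof.* Consider the variety of matrices $B'$ with this characteristic polynomial. Each has a cyclic vector. So the polynomials $p_w(B')=\det(w,B'w,\dots,B'^{n-1}w)$, for $w\in V(F)$, have no common zero on it. Finitely many of them generate the unit ideal.

At each place, choose among these one of largest absolute value at $B'$. Let $x^{-1}$ send $B^k\cdot1$ to $B'^kw$ for $0\le k<n$. The identity expressing $1$ in terms of the $p_w$ bounds $|p_w(B')|^{-1}$ polynomially in $B'$. It also shows that $x^{\pm1}$ is integral at almost all places. ∎

Use these representatives for the cosets in $\mathbb A_E^\times\backslash G(\mathbb A)$ with $\phi_x\ne0$. Each Schwartz seminorm of $\phi_x$ then decreases faster than any power of $1+\|B'_\infty\|$. The volume of $\{\|B'_\infty\|\le r\}$ grows polynomially in $r$, as does that of balls in $G(F\otimes\mathbb R)$. Hence any quantity bounded by seminorms of $\phi_x$, times a factor of polynomial growth, is integrable over this quotient.

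### 5.2. The zeta formula

Write $x=pk$ in the Iwasawa decomposition for the flag $F_1\subset F_1\oplus F_2\subset\cdots$. Let $p_i$ be the diagonal blocks of $p$. For $\lambda\in\mathbb C^l$, put
$$\chi_\lambda(x)=\eta(\det x)\prod_i|\det p_i|^{\lambda_i},\qquad\zeta_\epsilon(f,\lambda)=\int_{G(\mathbb A)}\phi_x(u_\epsilon,v_\epsilon)\,\chi_\lambda(x)\,dx.$$

**Theorem 5.2.** *The integral $\zeta_\epsilon$ converges when $\epsilon_i\,\mathrm{Re}\,\lambda_i<-1$ for all $i\in J_0$, and it continues meromorphically to $\mathbb C^l$. The sum $Z=\sum_\epsilon\zeta_\epsilon$ is holomorphic wherever $\lambda_i\ne\pm1$ for all $i\in J_0$. For $s\ne\pm1$,*
$$I_{\mathfrak o}(s,f)=Z(f,(s,\dots,s)).$$

In [Z], $\lambda$ has only the coordinates indexed by $J_0$. The others must then be held equal to $s$, as the case $J_0=\emptyset$ shows.

*Proof.* **Continuation.** We have
$$\zeta_\epsilon(f,\lambda)=\int_{\mathbb A_E^\times\backslash G(\mathbb A)}z_\epsilon(\phi_x,\lambda)\chi_\lambda(x)\,dx,\qquad z_\epsilon(\phi,\lambda)=\int_{\mathbb A_E^\times}\phi(t^{-1}u_\epsilon,tv_\epsilon)\chi_\lambda(t)\,dt.$$
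The distribution $z_\epsilon$ is a tensor product over $i$. For $i\notin J_0$, the factor converges for all $\lambda_i$.

For $i\in J_0$, the factor is a Tate integral [T]. It is entire if $\eta\circ N_{F_i/F}\ne1$. Otherwise it has at most simple poles, at $\lambda_i=0$ and $\lambda_i=-\epsilon_i$. The residue at $0$ is a multiple of evaluation at the origin, and it changes sign with $\epsilon_i$. So these poles cancel when we sum over $\epsilon_i$.

Away from the poles, Tate's formula bounds these distributions by Schwartz seminorms, locally uniformly in $\lambda$. The outer integral therefore converges by §5.1, which proves the assertions on continuation. The same argument applies to partial sums in which $\epsilon_i$ is fixed at indices with $\eta\circ N_{F_i/F}\ne1$. The displayed formula also shows that $f\mapsto Z(f,(s,\dots,s))$ is $\eta_s$-equivariant.

**Special functions.** Call $f$ *special* if, for all $x$ and $i$, and identically in the remaining variables,
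$$\phi_x|_{u_i=v_i=0}=0,\qquad\int\phi_x|_{v_i=0}\,du_i=0,\qquad\int\phi_x|_{u_i=0}\,dv_i=0.\tag{5.1}$$
We claim that then $k_{C,\mathfrak o}=0$ for $C\ne\emptyset$. Take $U\in C$. By transposition we may assume $U\subset V$.

Let $X\in\mathfrak p_C(F)\cap\mathfrak o$. Its characteristic polynomial on $U$ is that of $B$ on $\bigoplus_{i\in J}F_i$, for some $J\ne\emptyset$. By Lemmas 2.1 and 5.1, any $X'\in X+\mathfrak n_C(\mathbb A)$ has the form $g^{-1}X(u,v)g$. It stabilizes $U(\mathbb A)$ with the same characteristic polynomial. So $gU(\mathbb A)=\bigoplus_{i\in J}\mathbb A_{F_i}$, and $v_i=0$ for $i\in J$. By (5.1), the integral of $f(x^{-1}\cdot x)$ over $X'+\mathrm{Hom}(D_0,U)(\mathbb A)$ vanishes. As $\mathrm{Hom}(D_0,U)\subset\mathfrak n_C$, the claim follows.

Thus $I_{\mathfrak o}(s,f)=\int_{[G]}k_{\emptyset,\mathfrak o}\,\eta_s$. By the first condition in (5.1),
$$k_{\emptyset,\mathfrak o}(x)=\sum_\epsilon\sum_{\gamma\in E^\times\backslash G(F)}\Theta_\epsilon(\gamma x),\qquad\Theta_\epsilon(x)=\sum_{t\in E^\times}\phi_{tx}(u_\epsilon,v_\epsilon).$$
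Under (5.1), the Poisson summations in Tate's argument have no boundary terms. So $t\mapsto\Theta_\epsilon(tx)$ decreases rapidly on $E^\times\backslash\mathbb A_E^\times$, with bounds given by seminorms of $\phi_x$. Its Mellin transform is $z_\epsilon(\phi_x,\lambda)$ for every $\lambda$. Unfolding, which §5.1 justifies, proves the formula for special $f$.

**Reduction to special functions.** Fix a finite place $\nu$, and assume $\mathrm{Re}\,s\notin\{-1,0,1\}$. We may take $f=f_\nu\otimes f^\nu$. Fix $f^\nu$, and let $\Lambda(f_\nu)$ be the difference of the two sides of the formula.

By Theorem 0.3, $\Lambda$ is $\eta_s$-equivariant. By Lemma 2.1, it depends only on the restriction of $f_\nu$ to the closed set of local elements $x^{-1}X(u,v)x$. That set is the quotient of $G(F_\nu)\times E_\nu^2$ by a free proper action of $E_\nu^\times$. Its test functions are therefore spanned by the functions
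$$[\beta,\varphi]:\ x^{-1}X(u,v)x\longmapsto\int_{E_\nu^\times}\beta(tx)\,\varphi^t(u,v)\,dt,\qquad\varphi^t(u,v)=\varphi(tu,t^{-1}v),$$
with $\beta\in C_c^\infty(G(F_\nu))$ and $\varphi\in C_c^\infty(E_\nu^2)$.

Equivariance and the uniqueness of Haar measure give $\Lambda([\beta,\varphi])=\ell(\varphi)\int\beta\,\eta_s$ for some linear form $\ell$. Since $[\beta(t\,\cdot),\varphi^t]=[\beta,\varphi]$, we get $\ell(\varphi^t)=\eta_s(t)\ell(\varphi)$.

For each $i$, choose $b_i\in(F_i\otimes F_\nu)^\times$ of module $q_i\ne1$. Let $\theta_i\varphi=\varphi^{b_i}$, and put
$$\varphi'=\prod_i(\theta_i-1)(\theta_i-q_i^{-1})(\theta_i-q_i)\,\varphi.$$
The operator $\theta_i$ multiplies the three local expressions in (5.1) by $1$, $q_i^{-1}$ and $q_i$ respectively. So $\varphi'$ and all its translates satisfy the local form of (5.1). Hence any extension of $[\beta,\varphi']$, tensored with $f^\nu$, is special, and $\ell(\varphi')=0$.

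Since $|\eta_s(b_i)|=q_i^{\mathrm{Re}\,s}$, the number $\ell(\varphi')$ is a non-zero constant times $\ell(\varphi)$. So $\Lambda=0$. Both sides of the formula are holomorphic for $s\ne\pm1$, by (3.1) and the first step, so it holds for all such $s$. ∎
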